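\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Maximal hyperplane sections of $l_p^n$-balls]{A short proof of K\"onig's theorem on maximal hyperplane sections of $l_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $p \ge p_0 \simeq 26.265$, the largest central hyperplane section of the unit ball of $l_p^n$ has the normal vector $\frac 1 {\sqrt 2}(1,1,0,\ldots,0)$. Below $p_0$, the best dimension-free bound is a Gaussian one. K\"onig proved this for $p>20$ under restrictions on $p$ and on the normal vector, which Brazitikos and Eskenazis removed. We give a short proof for all $p \ge 6$ and all normal vectors. The main step, the $l_p$-analogue of Ball's integral inequality, follows from a Taylor bound of order four and a convexity argument. One numerical inequality is needed. It does not depend on $p$ and is checked by hand.
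\end{abstract}

\maketitle

\section{Introduction and main results}

Which central hyperplane cuts the largest section from the unit ball $B_p^n$ of $l_p^n$? For $1 \le p \le 2$ it is a coordinate hyperplane, by Meyer and Pajor \cite{MP}. For the cube, Ball \cite{B} showed that it is the hyperplane $x_1+x_2=0$, by means of a sharp estimate for the $L_u$-norms of $\frac{\sin s} s$. Other proofs of this integral inequality are due to Nazarov and Podkorytov \cite{NP} and to Melbourne and Roberto \cite{MR}. Tang and Tkocz \cite{TT} recently found a simple proof of Ball's theorem without Fourier analysis, and asked for a simpler treatment of large finite $p$ as well.

To describe what is known for $2<p<\infty$, let $n \ge 2$ and put
$$A_{n,p}(a) := \frac{\vol_{n-1}(B_p^n \cap a^\perp)}{\vol_{n-1}(B_p^{n-1})} \ , \quad a \in S^{n-1} \ .$$
Permutations and sign changes of the coordinates do not affect $A_{n,p}(a)$, so we take $a_1 \ge \cdots \ge a_n \ge 0$ throughout. Let $a^{(k)}$ be the unit vector whose first $k$ coordinates equal $\frac 1 {\sqrt k}$. Two values compete for the supremum,
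\begin{equation}\label{eq1.1}
A_{n,p}(a^{(2)}) = 2^{\frac 1 2 - \frac 1 p} \quad \text{and} \quad \lim_{n \to \infty} A_{n,p}(a^{(n)}) = G_p := \left( \frac 6 \pi \frac{\Gamma(1+\frac 1 p)^3}{\Gamma(1+\frac 3 p)} \right)^{\frac 1 2} .
\end{equation}
Oleszkiewicz \cite{O} found that they agree at exactly one point $p_0 \simeq 26.265$ of $(2,\infty)$, and that $G_p$ is the larger one for $p<p_0$. Eskenazis, Nayar and Tkocz \cite{ENT} proved that $a^{(2)}$ is the maximizer for $p \ge 10^{15}$.

K\"onig \cite[Theorem 1.1]{Ko} reached the threshold. He showed $A_{n,p}(a) \le 2^{\frac 1 2 - \frac 1 p}$ for $p \ge p_0$, unless $p$ is exponentially close to an even integer or $2^{-\frac 1 2} \le a_1 \le 2^{\frac 1 p - \frac 1 2}$. In the excluded cases he obtained $A_{n,p}(a) < \sqrt 2$. With exceptions of the same kind, he proved $A_{n,p}(a) \le G_p$ for $20<p<p_0$ \cite[Theorem 1.2]{Ko}. Brazitikos and Eskenazis \cite{BE} then established the bound $\max(2^{\frac 1 2 - \frac 1 p},G_p)$ for all $p>2$ and all $a$.

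We give a short proof of the following two statements. They contain both of K\"onig's theorems and have no exceptional exponents or vectors.

\begin{theorem}\label{th1}
If $p_0 \le p < \infty$, then every $a \in S^{n-1}$ satisfies
$$A_{n,p}(a) \le A_{n,p}(a^{(2)}) = 2^{\frac 1 2 - \frac 1 p} \ ,$$
with equality only for $a=a^{(2)}$.
\end{theorem}

\begin{theorem}\label{th2}
If $6 \le p < p_0$, then every $a \in S^{n-1}$ satisfies
$$A_{n,p}(a) < \lim_{m \to \infty} A_{m,p}(a^{(m)}) = G_p \ .$$
\end{theorem}

In this generality the bounds are due to \cite{BE}, and our contribution is the proof. We do not treat the range $2<p<6$, which is covered in \cite{BE} but not in \cite{Ko}.

Let us explain where the argument differs from the earlier ones. For $a_1 \le \frac 1 {\sqrt 2}$ we follow the scheme of Haagerup \cite{H} and Ball, as do \cite{Ko} and \cite{BE}. It reduces the problem to an estimate of $\int |\gamma_p|^u$ for $u \ge 2$, where $\gamma_p$ is the normalized Fourier transform of $\exp(-|r|^p)$. K\"onig obtains this estimate from the distribution function of $|\gamma_p|$, using spline approximations, the shape of the individual bumps, asymptotics at infinity and numerical integration. Brazitikos and Eskenazis derive a $p$-dependent envelope from the full power series of $\gamma_p$, and combine it with Beckner's sharp Hausdorff--Young inequality and a monotonicity argument.

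We integrate $|3\gamma_p|^u - |3\gamma_p|^2$ instead. The integral of the second term is known exactly, and the difference is non-positive wherever $|\gamma_p| \le \frac 1 3$. Hence the whole oscillating part of $\gamma_p$ can be discarded. On the remaining interval, after rescaling, the single polynomial $1-t^2+\frac{t^4} 3$ is a good enough bound for all $p \ge 6$.

Section 2 contains the reduction, Section 3 the bound for $\gamma_p$ and Section 4 the integral inequality. This completes the proof of \cite[Theorem 1.1]{Ko}. Section 5 supplies a concavity property which reduces every vector with $a_1 > \frac 1 {\sqrt 2}$ to one with $a_1 = \frac 1 {\sqrt 2}$. It replaces the Gaussian approximation, the deficit estimate and the induction used for such vectors in \cite{BE}.

\section{Formulas and proofs}

Let $p>2$, and let $X_1, X_2, \ldots$ be independent random variables with density $\varphi(r) := \frac{\exp(-|r|^p)}{2\Gamma(1+\frac 1 p)}$. Their characteristic function is $\gamma_p$ and their variance is $2c_p$, where
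$$\gamma_p(s) := \frac 1 {\Gamma(1+\frac 1 p)} \int_0^\infty \cos(sr) \exp(-r^p) \, dr \ , \quad c_p := \frac{\Gamma(1+\frac 3 p)}{6 \, \Gamma(1+\frac 1 p)} \ .$$
The following formulas are classical, see \cite{MP} and Koldobsky \cite{K}.

\begin{proposition}\label{prop1}
Put $C_p := \frac 2 \pi \Gamma(1+\frac 1 p)$. For $a \in S^{n-1}$,
\begin{equation}\label{eq2.1}
A_{n,p}(a) = C_p \int_0^\infty \prod_{j=1}^n \gamma_p(a_j s) \, ds = \frac 1 {a_1} \, \E \exp \Big( - \Big| \frac 1 {a_1} \sum_{j=2}^n a_j X_j \Big|^p \Big) \ .
\end{equation}
\end{proposition}

\begin{proof}
The continuous density $\varphi_a$ of $\sum_j a_j X_j$ satisfies
$$\varphi_a(0) = \varphi(0)^n \int_{a^\perp} \exp(-\|x\|_p^p) \, dx = \varphi(0)^n \, \Gamma \Big(1+\frac{n-1} p \Big) \vol_{n-1}(B_p^n \cap a^\perp) \ .$$
Dividing by the same identity for $a^{(1)}$ gives $A_{n,p}(a) = \varphi_a(0)/\varphi(0)$. The first formula is now Fourier inversion, which applies since $\varphi'' \in L_1(\R)$ and thus $\gamma_p(s) = O(s^{-2})$. The second follows by conditioning on $X_2,\ldots,X_n$.
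\end{proof}

In particular, zero coordinates of $a$ may be omitted. The section of $B_p^2$ is a segment of length $2/\|a\|_p$, so $A_{2,p}(a) = 1/\|a\|_p$. This gives the first value in \eqref{eq1.1}. The second is the local central limit theorem, $\varphi_{a^{(n)}}(0) \to (4 \pi c_p)^{-\frac 1 2}$. Define
$$h_p(u) := \sqrt u \int_0^\infty |\gamma_p(s)|^u \, ds \quad (2 \le u < \infty) \ , \quad h_p(\infty) := \frac 1 2 \sqrt{\frac \pi {c_p}} \ .$$
By \eqref{eq2.1} for $a^{(2)}$ and by the definition of $G_p$,
\begin{equation}\label{eq2.2}
C_p \, h_p(2) = 2^{\frac 1 2 - \frac 1 p} \ , \quad C_p \, h_p(\infty) = G_p \ .
\end{equation}
We will prove the integral inequality in the following form.

\begin{theorem}\label{th3}
Let $p \ge 6$, $u>2$ and $\theta := 3^{2-u} \sqrt{u/2}$. Then $0<\theta<1$ and
$$h_p(u) < \theta \, h_p(2) + (1-\theta) \, h_p(\infty) \ .$$
\end{theorem}

For vectors with one large coordinate we use the next result.

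\begin{proposition}\label{prop2}
Let $p>2$, $b \in S^{m-1}$, $Y := \sum_{j=1}^m b_j X_j$ and $L(t) := \E \exp(-t|Y|^p)$. Then $L^{-p}$ is concave on $[0,\infty)$.
\end{proposition}

Two facts about the $\Gamma$-function are needed. Part (b) is Oleszkiewicz's observation, and only serves to decide which of the two values in \eqref{eq1.1} is larger.

\begin{lemma}\label{lem1}
(a) For $p \ge 6$ we have $\kappa_p := \Gamma(\frac 1 p) \Gamma(\frac 5 p) / \Gamma(\frac 3 p)^2 \le 2$. \\
(b) There is $p_0>6$ such that $G_p - 2^{\frac 1 2 - \frac 1 p}$ is positive for $2<p<p_0$, zero for $p=p_0$ and negative for $p>p_0$.
\end{lemma}

\begin{proof}
(a) By Euler's product, $\kappa_p = \prod_{k=0}^\infty \big( 1 + \frac 4 {(kp+1)(kp+5)} \big)$, which decreases in $p$. The reflection formula gives $\kappa_6 = 1/\sin(\frac \pi 6) = 2$.

(b) With $x = \frac 1 p$, the logarithm of $G_p^2 / 2^{1-\frac 2 p}$ equals
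$$\lambda(x) := \ln \frac 3 \pi + 2x \ln 2 + 3 \ln \Gamma(1+x) - \ln \Gamma(1+3x) \ .$$
From $(\ln \Gamma)''(1+x) = \sum_{k \ge 1} (k+x)^{-2}$ we get for $0 \le x \le \frac 1 2$
$$\lambda''(x) = -6 \sum_{k=1}^\infty \frac{k^2-3x^2}{(k+x)^2(k+3x)^2} \in [-\pi^2,0) \ .$$
Since $\lambda'(0) = 2 \ln 2$, it follows that $\lambda(\frac 1 6) \ge \ln \frac 3 \pi + \frac{\ln 2} 3 - \frac{\pi^2}{72} > 0$. As $\lambda$ is strictly concave with $\lambda(0) < 0 = \lambda(\frac 1 2)$, this proves (b).
\end{proof}

Theorem \ref{th3} and Proposition \ref{prop2} are proved in Sections 4 and 5. We first deduce the main results from them.

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $p \ge 6$ and $M := \max(2^{\frac 1 2 - \frac 1 p},G_p)$. By Lemma \ref{lem1} (b) it suffices to show that $A_{n,p}(a)<M$ for $a \ne a^{(2)}$. This is clear for $a=a^{(1)}$. Omitting zero coordinates, we may assume $0<a_j<1$ for all $j$.

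i) Let $a_1 \le \frac 1 {\sqrt 2}$. The exponents $u_j := a_j^{-2}$ are at least $2$, and their reciprocals add up to $1$. H\"older's inequality in \eqref{eq2.1}, Theorem \ref{th3} and \eqref{eq2.2} give
$$A_{n,p}(a) \le C_p \prod_{j=1}^n \Big( \int_0^\infty |\gamma_p(a_j s)|^{u_j} \, ds \Big)^{a_j^2} = \prod_{j=1}^n \big( C_p \, h_p(u_j) \big)^{a_j^2} \le M \ .$$
The last inequality is strict if some $u_j>2$, that is, if $a \ne a^{(2)}$.

ii) Let $a_1 > \frac 1 {\sqrt 2}$. Put $\sigma := \sqrt{1-a_1^2}$, $b := \frac 1 \sigma (a_2,\ldots,a_n)$ and $t := (\sigma/a_1)^p \in (0,1)$, and let $L$ be as in Proposition \ref{prop2}. By \eqref{eq2.1} and part i),
$$A_{n,p}(a) = \frac{L(t)}{a_1} \ , \quad \sqrt 2 \, L(1) = A_{n,p} \Big( \frac{(1,b)}{\sqrt 2} \Big) \le M \ .$$
Thus $L(1)^{-p} \ge K := (\sqrt 2/M)^p$, where $K \le 2$ by the definition of $M$. Since $L(0)=1$, the concavity of $L^{-p}$ yields
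\begin{equation}\label{eq2.3}
A_{n,p}(a)^{-p} \ge a_1^p (1-t+tK) = (a_1^p - \sigma^p) + K \sigma^p \ge K \, \frac{a_1^p + \sigma^p} 2 \ .
\end{equation}
As $a_1^2+\sigma^2=1$ and $a_1 \ne \sigma$, the right side is larger than $K 2^{-\frac p 2} = M^{-p}$.
\end{proof}

\noindent {\bf Remarks.} (1) For \cite[Theorem 1.1]{Ko}, part ii) and Proposition \ref{prop2} are not needed. Indeed, \eqref{eq2.1} shows $A_{n,p}(a) \le \frac 1 {a_1}$. This is less than $\sqrt 2$ if $a_1 > \frac 1 {\sqrt 2}$, and at most $2^{\frac 1 2 - \frac 1 p}$ if $a_1 \ge 2^{\frac 1 p - \frac 1 2}$.

(2) For $p \ge p_0$ we have $K=2$, and \eqref{eq2.3} says that $A_{n,p}(a) \le A_{2,p}(a_1,\sigma)$. This is the optimal bound for each given $a_1 > \frac 1 {\sqrt 2}$.

\section{A bound for $\gamma_p$}

The polynomial
$$q(t) := 1 - t^2 + \frac{t^4} 3$$
decreases on $[0,1]$ from $1$ to $\frac 1 3$. The following is the only pointwise estimate of $\gamma_p$ that enters Theorem \ref{th3}. Its proof writes $\gamma_p$ as a mixture of dilates of $\frac{\sin s} s$, as is done in \cite{ENT} and \cite{BE}.

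\begin{proposition}\label{prop3}
Let $p \ge 6$ and $f(t) := |\gamma_p(t/\sqrt{c_p})|$. Then $f(t) \le q(t)$ for $0 \le t \le 1$, and $f(t) \le \frac 1 3$ for $t \ge 1$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq3.1}
-\frac 1 3 < \frac{\sin y} y \le P(x) := 1 - \frac{x^2} 6 + \frac{x^4}{120} \quad \text{whenever } 0 \le x \le y \ .
\end{equation}
If $y \le \pi$, then $0 \le \frac{\sin y} y \le \frac{\sin x} x \le P(x)$. If $y > \pi$, then $-\frac 1 \pi \le \frac{\sin y} y \le \frac 1 {2\pi}$, because $\sin y \le 0$ on $[\pi,2\pi]$, while $P(x) = \frac 1 6 + \frac{(x^2-10)^2}{120} > \frac 1 {2\pi}$.

Let $R>0$ be a random variable with density $p \, r^p \exp(-r^p)/\Gamma(1+\frac 1 p)$. Integration by parts shows that $\gamma_p(s) = \E \frac{\sin(sR)}{sR}$. From $\E R^k = \Gamma(1+\frac{k+1} p)/\Gamma(1+\frac 1 p)$ we get $\E R^2 = 6 c_p$ and $\E R^4 = 20 \kappa_p c_p^2$. Let $\tau := \min(t,1)$ and use \eqref{eq3.1} with $x = \tau R/\sqrt{c_p}$ and $y = tR/\sqrt{c_p}$. Taking expectations, we obtain by Lemma \ref{lem1} (a)
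$$-\frac 1 3 < \gamma_p \Big( \frac t {\sqrt{c_p}} \Big) \le 1 - \tau^2 + \frac{\kappa_p} 6 \tau^4 \le q(\tau) \ .$$
Since $q(\tau) \ge \frac 1 3$, it follows that $f(t) \le q(\tau)$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

We compare $q$ with the Gaussian function $g(t) := \exp(-t^2)$. This comparison no longer involves $p$.

\begin{lemma}\label{lem2}
The function
$$D(u) := \int_0^\infty (3g(t))^u \, dt - \int_0^1 (3q(t))^u \, dt$$
is strictly increasing on $[2,\infty)$.
\end{lemma}

\begin{proof}
In the expansion
$$\frac{q(t)}{g(t)} = \sum_{k=0}^\infty \frac{(k-1)(k-3)}{3 \cdot k!} \, t^{2k} = 1 - \frac{t^4} 6 + \frac{t^8}{24} + \cdots$$
only the coefficient of $t^4$ is negative. Hence $(q/g-1)/t^4$ increases on $(0,1]$, and its value at $t=1$ is $\frac e 3 - 1 < -\frac 1 {11}$. Therefore
\begin{equation}\label{eq4.1}
\ln q(t) \le -t^2 - \frac{t^4}{11} \ , \quad 0 \le t \le 1 \ .
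\end{equation}
In particular $1 \le 3q \le 3g$ on $[0,1]$, so that
$$D''(u) = \int_0^\infty (3g)^u \ln^2(3g) \, dt - \int_0^1 (3q)^u \ln^2(3q) \, dt \ge 0 \ .$$
It remains to check that $D'(2)>0$, which means
\begin{equation}\label{eq4.2}
\int_0^1 q^2 \ln(3q) \, dt < \int_0^\infty g^2 \ln(3g) \, dt = \sqrt{\frac \pi 8} \Big( \ln 3 - \frac 1 4 \Big) \ .
\end{equation}
The right side exceeds $0.626 \cdot 0.848 > 0.53$. Since $q^2 = 1 - 2t^2 + \frac 5 3 t^4 - \frac 2 3 t^6 + \frac 1 9 t^8$, inequality \eqref{eq4.1} bounds the left side by
\begin{align*}
\int_0^1 q^2 \Big( \ln 3 - t^2 - \frac{t^4}{11} \Big) dt & = \frac{331}{567} \ln 3 - \frac{1117}{10395} - \frac 1 {11} \cdot \frac{6407}{135135} \\
& < 0.6415 - 0.1074 - 0.0043 < 0.53 \ .
\end{align*}
This proves \eqref{eq4.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We have $\theta<1$, since $\sqrt{u/2} \le \exp(\frac{u-2} 4) < 3^{u-2}$. The function $\Phi(y) := (3y)^u - (3y)^2$ is non-positive on $[0,\frac 1 3]$, and it is non-negative and increasing on $[\frac 1 3,\infty)$. Hence Proposition \ref{prop3} gives $\Phi(f) \le \Phi(q)$ on $[0,1]$ and $\Phi(f) \le 0$ on $[1,\infty)$. Thus
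$$\int_0^\infty \Phi(f) \, dt \le \int_0^1 \Phi(q) \, dt < \int_0^\infty \Phi(g) \, dt \ ,$$
where the second inequality is $D(2)<D(u)$. For every $v \ge 2$,
$$\int_0^\infty f^v \, dt = \sqrt{\frac{c_p} v} \, h_p(v) \ , \quad \int_0^\infty g^v \, dt = \sqrt{\frac{c_p} v} \, h_p(\infty) \ .$$
Inserting this for $v=u$ and $v=2$, we find
$$\frac{3^u}{\sqrt u} \big( h_p(u) - h_p(\infty) \big) < \frac 9 {\sqrt 2} \big( h_p(2) - h_p(\infty) \big) \ ,$$
which is the assertion.
\end{proof}

\noindent {\bf Remarks.} (1) The idea of dividing both functions by a fixed level, here $\frac 1 3$, and proving monotonicity in $u$ goes back to Nazarov and Podkorytov \cite{NP}. They derive the monotonicity from a single crossing of distribution functions, whereas here it comes from convexity and \eqref{eq4.2}. Polynomial bounds near the origin already occur in \cite{B}, and a finer fourth order envelope is the basis of \cite{BE}.

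(2) The only property of $R$ used in the estimates is $\E R^4 \le \frac{10} 9 (\E R^2)^2$. The choice $R=1$ gives a proof of Ball's integral inequality. For extensions of Ball's theorem to other distributions, under different assumptions, see \cite{KK} and \cite{ENT1}.

\section{Proof of Proposition \ref{prop2}}

We apply Chebyshev's integral inequality twice. It states that
$$\int d\nu \int FG \, d\nu \ge \int F \, d\nu \int G \, d\nu$$
if $\nu$ is a finite measure on $[0,\infty)$ and $F, G \ge 0$ are non-decreasing. The inequality is reversed if one of the two functions is non-increasing instead.

Write the density of $Y = \sum_{j=1}^m b_j X_j$ as $\exp(-V)$.

\begin{lemma}\label{lem3}
The function $V'(y)/y^{p-1}$ is non-increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We may assume that all $b_j>0$. For $m=1$ the function is constant, so let $m \ge 2$. Fix $y>0$. We have to show that $y V''(y) \le (p-1) V'(y)$.

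Put $W(x) := \|x\|_p^p$ and $H := \{ x \in \R^m \mid \langle b,x \rangle = y \}$. Let $\E_y$ and $\Var_y$ refer to the probability measure on $H$ with density proportional to $\exp(-W)$. For any $v \in \R^m$ with $\langle b,v \rangle = 1$ and any $\tau \in \R$,
$$\exp(-V(y+\tau)) = \varphi(0)^m \int_H \exp(-W(x+\tau v)) \, dx \ .$$
The function $W$ is $C^2$ and its derivatives grow polynomially, so we may differentiate twice under the integral at $\tau=0$. This gives the standard formulas, cf. \cite{BL},
$$V'(y) = \E_y \, \partial_v W \ , \quad V''(y) = \E_y \, \partial_v^2 W - \Var_y(\partial_v W) \ .$$
Choose $v := \mu/y$, where $\mu := \E_y \, x \in H$ is the barycenter. Then
$$y V'(y) = p \sum_{j=1}^m \mu_j \, \E_y \big( x_j |x_j|^{p-2} \big) \ , \quad y^2 V''(y) \le p(p-1) \sum_{j=1}^m \mu_j^2 \, \E_y |x_j|^{p-2} \ .$$
It therefore suffices to prove for each $j$ that
\begin{equation}\label{eq5.1}
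\mu_j \ge 0 \quad \text{and} \quad \mu_j \, \E_y |x_j|^{p-2} \le \E_y \big( x_j |x_j|^{p-2} \big) \ .
\end{equation}

Let $\exp(-U)$ be the density of $\sum_{i \ne j} b_i X_i$. The function $U$ is finite and even. It is convex, since convolutions of log-concave densities are log-concave \cite{Pr}. Under $\E_y$, the coordinate $x_j$ has density proportional to $\exp(-|r|^p - U(b_j r - y))$, $r \in \R$. Comparing the values at $r$ and $-r$, we get for $r \ge 0$
$$k(r) := \E_y \big( x_j \, \big| \, |x_j| = r \big) = r \tanh \Big( \frac{U(b_j r+y) - U(b_j r-y)} 2 \Big) \ .$$
The argument of $\tanh$ vanishes at $r=0$ and is non-decreasing in $r$, by the convexity of $U$. Hence $k$ is non-negative and non-decreasing. Thus $\mu_j = \E_y \, k(|x_j|) \ge 0$, and Chebyshev's inequality for $k(r)$ and $r^{p-2}$, with respect to the law of $|x_j|$, gives the second part of \eqref{eq5.1}.
\end{proof}

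\begin{proof}[Proof of Proposition \ref{prop2}]
Fix $t>0$ and define on $(0,\infty)$
$$\rho(y) := 2 \exp(-V(y) - t y^p) \ , \quad d\nu := y^p \rho(y) \, dy \ , \quad w(y) := \frac{V'(y)}{y^{p-1}} + pt \ .$$
Then $L(t) = \int_0^\infty \rho \, dy$, and hence $\int d\nu = -L'(t)$ and $\int y^p \, d\nu = L''(t)$. Since $w \, d\nu = -y \rho'(y) \, dy$, integration by parts gives
$$\int w \, d\nu = L(t) \ , \quad \int y^p w \, d\nu = -(p+1) L'(t) \ .$$
The boundary terms vanish because $\exp(-V)$ is bounded. The function $w$ is positive, as $V$ is even and convex, and it is non-increasing by Lemma \ref{lem3}. Chebyshev's inequality for $y^p$ and $w$ therefore reads $(p+1) L'(t)^2 \le L(t) L''(t)$. Consequently
$$(L^{-p})'' = p \, L^{-p-2} \big( (p+1) (L')^2 - L L'' \big) \le 0$$
on $(0,\infty)$. Since $L$ is continuous at $0$, the function $L^{-p}$ is concave on $[0,\infty)$.
\end{proof}

\end{document}
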